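\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\title{Rado's covering problem for Euclidean balls\\ and the kissing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta=3\sqrt3/2=2.598\ldots$. We prove that every finite family of unit balls in $\R^d$ has a pairwise disjoint subfamily whose volume is at least $c\,d^{3/2}(\log d)\,\beta^{-d}$ times the volume of the union. The best previous bound was $2.910^{-d}$. We also show that the base $\beta$ is optimal if and only if the kissing number in dimension $d$ is $(2/\sqrt3+o(1))^d$. For balls of arbitrary radii we obtain the bound $c\,d^{3/2}\beta^{-d}$, and for translates of an arbitrary symmetric convex body the bound $c\,d\,3^{-d}$.
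\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be an origin-symmetric convex body. Following Rado \cite{Rado}, let $f(K)$ be the largest number such that every finite family of translates of $K$ has a pairwise disjoint subfamily whose volume is at least $f(K)$ times the volume of the union of the family. Define $F(K)\le f(K)$ in the same way for homothetic copies of $K$. We write $B^d$ for the closed Euclidean unit ball. The letter $c$ denotes positive absolute constants, and logarithms are natural.

\subsection*{Previous results}

The Vitali covering lemma gives $f(K)\ge F(K)\ge 3^{-d}$. Xie and Ge \cite{XG} proved
\[
 f(K)\ge\frac{2}{3^d+2^d},\qquad
 f(B^d)\ge\Big(\log\frac3{1+\sqrt3}-o(1)\Big)\,d\,3^{-d}.
\]
For balls, the best lower bound we know of is exponentially stronger. It is due to Dall'Ara and Dumitrescu, who show in the current version of \cite{DD} that in high dimensions
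\[
 f(B^d)\ge F(B^d)\ge 2.910^{-d}.
\]
They also derive the upper bound $O(2.447^{-d})$ from the Kabatiansky--Levenshtein bound for spherical codes. Dall'Ara \cite{D} proved that $F(K)\ge (e^{-1}+o(1))f(K)/(d\log d)$; see also \cite{DD}.

Let $\tau_d$ be the kissing number, that is, the largest number of unit vectors in $\R^d$ with pairwise distances at least $1$. The classical bound of Chabauty, Shannon and Wyner is $\tau_d\ge(2/\sqrt3+o(1))^d$. The best asymptotic lower bound we know of is
\begin{equation}\label{eq:kiss}
 \tau_d\ge c\,d^{3/2}(\log d)\,(2/\sqrt3)^d,
\end{equation}
due to Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}.

\subsection*{New results}

Throughout,
\[
 \beta=\frac{3\sqrt3}{2}=2.598\ldots,\qquad\text{so that}\qquad \frac3\beta=\frac2{\sqrt3}.
\]

\begin{theorem}\label{thm:main}
For all $d\ge2$,
\[
 c\,d^{3/2}(\log d)\,\beta^{-d}\ \le\ f(B^d)\ \le\ 3^{-d}\tau_d .
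\]
\end{theorem}

The lower bound is the main result. The upper bound is an easy observation in the spirit of \cite{DD}. It shows that improving our lower bound by any unbounded factor would also improve \eqref{eq:kiss}. On the exponential scale we prove the converse.

\begin{theorem}\label{thm:converse}
Let $0<\eta\le1$ and let $d$ be sufficiently large in terms of $\eta$. If $\tau_d\ge e^{\eta d}(2/\sqrt3)^d$, then $f(B^d)\ge \exp(10^{-7}\eta^4d)\,\beta^{-d}$. Consequently,
\[
 \lim_{d\to\infty}f(B^d)^{1/d}=\frac1\beta
 \quad\Longleftrightarrow\quad
 \lim_{d\to\infty}\tau_d^{1/d}=\frac2{\sqrt3}.
\]
\end{theorem}

We do not decide whether these two equivalent statements are true; the second is a long-standing open question.

For balls of arbitrary radii we lose only a factor $\log d$, rather than the factor $d\log d$ in Dall'Ara's general reduction.

\begin{theorem}\label{thm:F}
For all $d\ge 2$, $F(B^d)\ge c\,d^{3/2}\beta^{-d}$.
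\end{theorem}

Finally, the gain of order $d$ that Xie and Ge obtained for balls holds for every symmetric convex body.

\begin{theorem}\label{thm:K}
Every symmetric convex body $K\subset\R^d$ satisfies $f(K)\ge c\,d\,3^{-d}$.
\end{theorem}

\subsection*{Method and tools}

We send each point of the union to its nearest centre, and join two points if the corresponding balls meet. Vitali's argument bounds the \emph{maximum} degree of this graph by $3^d$. We bound the \emph{average} degree by $O(d^{-1/2}\beta^d)$, by orienting the edges so that each out-neighbourhood lies in a cylinder of radius $\beta$. Counting each pair from its more favourable endpoint is a familiar device, used in the lens lemmas of \cite{JJP,XG}. There one compares distances to a fixed point; here we compare two angles. An analysis of near-equality in the cylinder bound then gives the polynomial factors and Theorem~\ref{thm:converse}.

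We use the Mecke formula for Poisson processes \cite[Chapter 4]{LP}, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, and the following two results. The codegree of two distinct vertices is their number of common neighbours.

\begin{thmA}[{\cite[Theorem 1.3]{CJMS}}]
An $n$-vertex graph with all degrees at most $\Delta$ and all codegrees at most $2^{-7}\Delta(\log\Delta)^{-7}$ has an independent set of size at least $(1-o(1))\,n\log\Delta/\Delta$, where $o(1)\to0$ as $\Delta\to\infty$.
\end{thmA}

\begin{thmB}[\cite{AKS}]
Let $2\le t\le\Delta^2$. A graph with all degrees at most $\Delta$, in which every neighbourhood spans at most $\Delta^2/t$ edges, has chromatic number $O(\Delta/\log t)$, with an absolute implied constant.
\end{thmB}

Theorem A supplies a factor $d\log d$ in Theorem~\ref{thm:main}, and Theorem B is used only for Theorem~\ref{thm:K}. The exponential improvement needs neither (Remark~\ref{rem:easy}). By Vitali's bound, it suffices to prove the lower bounds in Theorems \ref{thm:main}, \ref{thm:F} and \ref{thm:K} for large $d$.

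\subsection*{Notation}

Let $d\ge2$, $\omega_d=\vol(B^d)$ and $m=\vol/\omega_d$. Thus the closed ball $B(x,R)$ has measure $R^d$. We have
\[
 \tfrac12\le\omega_{d-1}/\omega_d\le\sqrt d,
\]
because $\omega_d/\omega_{d-1}=\int_{-1}^1(1-t^2)^{(d-1)/2}dt$ and the integrand exceeds $1/2$ for $|t|\le d^{-1/2}$. In particular,
\begin{equation}\label{eq:cyl}
 \text{a cylinder of radius $a$ and length at most $4a$ has measure at most }4\sqrt d\,a^d.
\end{equation}

\section{The geometry of the intersection graph}

\subsection{The cylinder bound}

\begin{lemma}\label{lem:cyl}
Suppose that $B(x,R)$ and $B(x',R')$ intersect, and put $\bar R=(R+R')/2$. Let $y\in B(x,R)$ and $y'\in B(x',R')$ be distinct. Write
\[
 x=y+ru,\qquad x'=y'+r'u',\qquad y'-y=s\theta,
\]
where $u,u',\theta$ are unit vectors and $r,r',s\ge0$. Put
\[
 p=\ip u\theta,\qquad p'=-\ip{u'}\theta,\qquad h=s\sqrt{1-p^2},
\]
so that $h$ is the distance from $y'$ to the line $y+\R u$. Then $s\le4\bar R$. If $p\ge p'$, then $h\le\beta\bar R$.
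\end{lemma}

\begin{proof}
The bound on $s$ is the triangle inequality. Since $x'-x=s\theta+r'u'-ru$, we have
\begin{equation}\label{eq:s}
 s=\ip{x'-x}\theta+rp+r'p'.
\end{equation}
If $p\ge p'$, this gives $s\le2\bar R\,(1+\max(p,0))$. For $p\le0$ we get $h\le2\bar R$. For $p>0$ we get $h\le g(p)\bar R$, where $g(p)=2(1+p)\sqrt{1-p^2}$. Finally $g(p)\le\beta$, by the identity
\begin{equation}\label{eq:g}
 \beta^2-g(p)^2=\big(p-\tfrac12\big)^2\,(4p^2+12p+11).
\end{equation}
\end{proof}

Interchanging $y$ and $y'$ interchanges $p$ and $p'$. So the bound on $h$ always applies in at least one direction.

From here to the end of Section~\ref{sec:converse}, $X\subset\R^d$ is a finite nonempty set of centres of unit balls. Let $\alpha$ be the largest number of pairwise disjoint balls among them, and put
\[
 U=(X+B^d)\setminus X,\qquad M=m(U).
\]
Then $f(B^d)=\inf_X\alpha/M$. All estimates below are uniform in $X$.

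For $y\in U$ let $x(y)$ be a \emph{nearest} point of $X$, with ties broken by a fixed order on $X$. Write
\[
 x(y)=y+r(y)u(y),\qquad 0<r(y)\le1,\quad |u(y)|=1.
\]
These are Borel functions of $y$. Call distinct $y,y'\in U$ \emph{adjacent} if $|x(y)-x(y')|\le2$. The map $y\mapsto x(y)$ sends an independent set of this graph injectively to the centres of pairwise disjoint balls. So every independent set has at most $\alpha$ elements.

For adjacent $y,y'$ we use the notation of Lemma~\ref{lem:cyl} with $x=x(y)$, $x'=x(y')$ and $R=R'=1$. We write $y\to y'$ if $y,y'$ are adjacent and $p\ge p'$. Every edge receives at least one orientation. By Lemma~\ref{lem:cyl}, the set
\[
 N^+(y)=\{y'\in U:y\to y'\}
\]
lies in the cylinder with centre $y$, axis direction $u(y)$, radius $\beta$ and length $8$.

\subsection{Near-equality}

\begin{lemma}\label{lem:stab}
Let $0\le\delta\le10^{-4}$. If $y\to y'$ and $h\ge\beta-\delta$, then
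\begin{enumerate}
\item[(a)] $|p-\frac12|\le\sqrt\delta$, \ $0\le p-p'\le2\delta$, \ and \ $r,r'\ge1-5\delta$;
\item[(b)] $|s-3|\le3\sqrt\delta$ \ and \ $|sp-\frac32|\le5\sqrt\delta$;
\item[(c)] $|u'-u+\theta|\le7\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h>2$, the proof of Lemma~\ref{lem:cyl} shows that $p>0$ and $h\le g(p)\le\beta$. By \eqref{eq:g},
\[
 11\big(p-\tfrac12\big)^2\le\beta^2-h^2\le2\beta\delta .
\]
Thus $|p-\frac12|\le\sqrt\delta$, and in particular $0.49\le p\le0.51$. Put $w=x'-x$, so that $|w|\le2$. By \eqref{eq:s},
\begin{equation}\label{eq:slack}
 \big(2-\ip w\theta\big)+(p-rp)+(p-r'p')=2+2p-s=\frac{g(p)-h}{\sqrt{1-p^2}}\le2\delta .
\end{equation}
The three terms on the left are nonnegative, so each is at most $2\delta$. The second gives $r\ge1-5\delta$. The third gives $r'p'\ge p-2\delta>0$. Hence $p'\ge p-2\delta$ and $r'p\ge p-2\delta$, so $r'\ge1-5\delta$. This proves (a).

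By \eqref{eq:slack}, $|s-3|\le2|p-\frac12|+2\delta\le3\sqrt\delta$. Then $|sp-\frac32|\le p|s-3|+3|p-\frac12|\le5\sqrt\delta$. This proves (b).

The first term of \eqref{eq:slack} gives $|w-2\theta|^2\le8-4\ip w\theta\le8\delta$. Therefore
\[
 u'-u+\theta=(w-2\theta)+(3-s)\theta+(1-r')u'-(1-r)u
\]
has norm at most $\sqrt{8\delta}+3\sqrt\delta+10\delta\le7\sqrt\delta$. This proves (c).
\end{proof}

\subsection{Out-degrees}

By \eqref{eq:cyl}, $m(N^+(y))\le4\sqrt d\,\beta^d$. The choice of the nearest centre saves a factor of order $d$.

\begin{lemma}\label{lem:deg}
For every $y\in U$ we have $m(N^+(y))\le D:=10^5d^{-1/2}\beta^d$. Consequently the set of ordered adjacent pairs has $(m\times m)$-measure at most $2DM$.
\end{lemma}

\begin{proof}
Put $u=u(y)$. Let $\ell$ be a line parallel to $u$ at distance $h\le\beta$ from $y$, and put $\delta=\beta-h$. We claim that $\ell\cap N^+(y)$ has diameter at most $10^5\delta$. The diameter is at most $8$, so we may assume $\delta\le10^{-4}$.

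Suppose that $y_1$ and $y_2=y_1-tu$ lie in $\ell\cap N^+(y)$, with $t>0$. Put $r_i=r(y_i)$ and $u_i=u(y_i)$, and apply Lemma~\ref{lem:stab} to $y\to y_1$ and to $y\to y_2$. By (b), both numbers $\ip{y_i-y}u$ are within $5\sqrt\delta$ of $\frac32$, so $t\le10\sqrt\delta\le0.1$. By (a) and (c),
\[
 r_1,r_2\ge1-5\delta,\qquad \ip{u_2}u\ge1-\big(\tfrac12+\sqrt\delta\big)-7\sqrt\delta\ge0.42 .
\]
Since $x(y_1)$ is a nearest centre to $y_1$,
\[
 1-10\delta\le r_1^2\le|x(y_2)-y_1|^2=|r_2u_2-tu|^2\le1-0.8t+t^2\le1-\frac t2 .
\]
Thus $t\le20\delta$, which proves the claim.

Integrating in cylindrical coordinates gives
\[
 m(N^+(y))\le\frac{(d-1)\omega_{d-1}}{\omega_d}\int_0^\beta10^5(\beta-h)h^{d-2}\,dh
 =10^5\,\frac{\omega_{d-1}}{\omega_d}\,\frac{\beta^d}{d}\le D .
\]
The last assertion follows from Fubini's theorem, because every edge has an orientation.
\end{proof}

\begin{remark}\label{rem:easy}
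This already gives the exponential improvement. Take a Poisson process on $U$ with intensity measure $\lambda m$, and delete one endpoint of each edge. The expected number of remaining points is at least $\lambda M-\lambda^2DM$. Taking $\lambda=1/(2D)$ gives
\[
 f(B^d)\ge\frac1{4D}=c\sqrt d\,\beta^{-d}.
\]
Using only Lemma~\ref{lem:cyl} and \eqref{eq:cyl}, the same argument gives $f(B^d)\ge\beta^{-d}/(16\sqrt d)$ for all $d\ge2$.
\end{remark}

\subsection{Tight and loose edges}

Fix $0<\delta\le10^{-4}$. Call an edge \emph{tight} if it has an orientation $y\to y'$ with $h\ge\beta-\delta$, and \emph{loose} otherwise. Let $T(y)$ be the set of points joined to $y$ by a tight edge. Define the \emph{focus} of $y$ by
\[
 \zeta(y)=y+3u(y).
\]
In the guiding example, $X$ is dense in $B(0,2)$, and points near the boundary of $U$ have their foci near the origin.

\begin{lemma}\label{lem:tight}
Put $L=4\sqrt d\,\beta^de^{-\delta d/3}$.
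\begin{enumerate}
\item[(a)] The set of ordered pairs that form a loose edge has $(m\times m)$-measure at most $2LM$.
\item[(b)] If $y'\in T(y)$, then $|\zeta(y)-\zeta(y')|\le24\sqrt\delta$.
\item[(c)] If $y,z\in U$ and $|y-z|\ge100\sqrt\delta$, then $m(T(y)\cap T(z))\le\beta^de^{-8\delta d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points of $N^+(y)$ joined to $y$ by a loose edge lie in a cylinder of radius $\beta-\delta$ and length $8$. By \eqref{eq:cyl}, its measure is at most $4\sqrt d(\beta-\delta)^d\le L$. Now apply Fubini's theorem.

(b) By symmetry we may assume that $y\to y'$ and $h\ge\beta-\delta$. Then
\[
 \zeta(y')-\zeta(y)=(s-3)\theta+3(u'-u+\theta),
\]
and Lemma~\ref{lem:stab} bounds the norm by $3\sqrt\delta+21\sqrt\delta$.

(c) Put $q(y)=\frac12(y+\zeta(y))=y+\frac32u(y)$. If $y\to y'$ and $h\ge\beta-\delta$, then Lemma~\ref{lem:stab} gives
\begin{align*}
 |y'-q(y)|^2&=s^2-3sp+\tfrac94=h^2+\big(sp-\tfrac32\big)^2\le\beta^2+25\delta,\\
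 |y-q(y')|^2&=s^2-3sp'+\tfrac94\le\beta^2+25\delta+3s(p-p')\le\beta^2+49\delta .
\end{align*}
Hence $T(y)\subset B\big(q(y),\sqrt{\beta^2+49\delta}\big)$ for every $y\in U$.

We may assume that $T(y)\cap T(z)\neq\emptyset$. Then $|\zeta(y)-\zeta(z)|\le48\sqrt\delta$ by (b), so
\[
 |q(y)-q(z)|\ge\tfrac12(100-48)\sqrt\delta=26\sqrt\delta .
\]
By the parallelogram law, $T(y)\cap T(z)$ lies in the ball with centre $\frac12(q(y)+q(z))$ and squared radius $\beta^2+49\delta-169\delta$. The measure of this ball is at most $\beta^d\exp(-60\delta d/\beta^2)\le\beta^de^{-8\delta d}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{The lower bound}

We discretise by random sampling and deletion, as in \cite{CJMS}. Let $d$ be large and put
\[
 \delta=d^{-1/2},\qquad\lambda=d^{d/5},\qquad\Delta=\lceil8\lambda D\rceil,\qquad
 k=\big\lceil\Delta e^{-\sqrt d/4}\big\rceil,\qquad n=\lceil\lambda M\rceil .
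\]
Choose $y_1,\dots,y_n$ independently and uniformly from $U$. They are almost surely distinct, and $(n-1)/M\le\lambda$. Call $y_i$ \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $y_i$ has more than $\Delta$ neighbours in the sample;
\item[(ii)] $y_i$ is joined to more than $k$ sample points by loose edges;
\item[(iii)] $|y_i-y_j|<100\sqrt\delta$ for some $j\ne i$;
\item[(iv)] for some $j$ with $|y_i-y_j|\ge100\sqrt\delta$, the set $T(y_i)\cap T(y_j)$ contains at least $k$ sample points.
\end{enumerate}

By Lemma~\ref{lem:deg}, the expected degree of $y_i$ in the sample is at most $(n-1)\cdot2DM/M^2\le2\lambda D$. By Markov's inequality, (i) has probability at most $1/4$. In the same way, Lemma~\ref{lem:tight}(a) shows that (ii) has probability at most
\[
 2\lambda L/k\le d\,e^{-\sqrt d/12}=o(1).
\]
The probability of (iii) is at most $\lambda(100d^{-1/4})^d=o(1)$.

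For (iv), condition on $y_i$ and $y_j$ with $|y_i-y_j|\ge100\sqrt\delta$. The set $T(y_i)\cap T(y_j)$ is empty unless $|y_i-y_j|\le8$. By Lemma~\ref{lem:tight}(c), the number of sample points in it is binomial with mean
\[
 \mu\le\lambda\beta^de^{-8\sqrt d}\le k/e^2 .
\]
This number is at least $k$ with probability at most $\mu^k/k!\le(e\mu/k)^k\le e^{-k}$. Summing over $j$, we see that (iv) has probability at most $\lambda8^de^{-k}$. This is $o(1)$ because $k\ge\lambda$.

So $y_i$ is bad with probability at most $1/4+o(1)$, and some outcome has at least $n/2$ points that are not bad. Let $G$ be the graph they induce. Its degrees are at most $\Delta$. A common neighbour of two vertices is joined to one of them by a loose edge, or to both by tight edges. By (ii)--(iv), all codegrees in $G$ are therefore at most $3k$.

Since $\log\Delta=(\frac15+o(1))\,d\log d$, we have $3k\le2^{-7}\Delta(\log\Delta)^{-7}$ for large $d$. Theorem A gives
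\[
 \alpha\ge(1-o(1))\,\frac{\lambda M}{2}\cdot\frac{\log\Delta}{\Delta}
 =(1-o(1))\,\frac{d\log d}{80D}\,M .
\]
As $D=10^5d^{-1/2}\beta^d$, this proves the lower bound.

\subsection*{The upper bound}

Let $X\subset B(0,2)\setminus\{0\}$ be a finite $\varepsilon$-net of $B(0,2)$, where $0<\varepsilon<1$. Then $M\ge(3-\varepsilon)^d$. Two points of $X$ at distance greater than $2$ subtend an angle greater than $60^\circ$ at the origin, since that angle is opposite the strictly longest side of the triangle. Hence $\alpha\le\tau_d$. Letting $\varepsilon\to0$ gives $f(B^d)\le3^{-d}\tau_d$. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Loose edges are rare, and tight edges almost preserve the focus. We therefore group points by their foci and use a spherical code within each group. The grouping is a version of the padded random partitions used in metric embedding theory.

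Assume $\tau_d\ge e^{\eta d}(2/\sqrt3)^d$, and put
\[
 \rho=\eta/10,\qquad\delta=\rho^4/64,\qquad\text{so that}\qquad24\sqrt\delta=3\rho^2 .
\]
Tight and loose edges are defined with this $\delta$. Projecting a spherical cap onto its base shows that a cap of angular radius $\varphi\le90^\circ$ has normalised surface measure at least
\begin{equation}\label{eq:cap}
 \frac{\omega_{d-1}\sin^{d-1}\varphi}{d\,\omega_d}\ge\frac{\sin^d\varphi}{2d}.
\end{equation}

\paragraph{Step 1: a code with slightly larger distance.}
We claim that there is a set $W$ of unit vectors with pairwise distances at least $1+2\rho$ and
\[
 |W|\ge\frac{\tau_d}{2d}\,(1+2\rho)^{-d}.
\]
This is the classical cap-averaging argument; see for example \cite{CZ}. By \eqref{eq:cap} and averaging, some cap with $\sin\varphi=1/(1+2\rho)$ contains at least this many points of an optimal kissing configuration. For large $d$ this number is at least $2$. The cap lies in a ball of radius $\sin\varphi$. After translating and rescaling, we get points of $B^d$ with pairwise distances at least $1+2\rho$. None of them is $0$, since the distances exceed $1$.

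Let $W$ be the set of their directions. For unit vectors $\xi,\xi'$, the function $(a,a')\mapsto|a\xi-a'\xi'|$ is convex on $[0,1]^2$, with values $0,1,1,|\xi-\xi'|$ at the corners. If it is at least $1+2\rho$ somewhere, then $|\xi-\xi'|\ge1+2\rho$. This proves the claim.

\paragraph{Step 2: a random set of points.}
Let $\sigma$ be the normalised surface measure of the cap $\{\xi\in S^{d-1}:|\xi-u|\le\rho\}$, where $u$ is any unit vector. This cap has $\sin\varphi=\rho\sqrt{1-\rho^2/4}$. Put
\[
 \nu=(3\rho+3\rho^2)^{-d},\qquad\Lambda=\nu\sigma|W|,\qquad\lambda=\beta^{-d}e^{\delta d/4}.
\]
By \eqref{eq:cap} and Step 1, for large $d$,
\[
 \Lambda\ge\frac{3^{-d}\tau_d}{4d^2}\left(\frac{\sqrt{1-\rho^2/4}}{(1+\rho)(1+2\rho)}\right)^{d}
 \ge\frac{\beta^{-d}e^{(\eta-4\rho)d}}{4d^2}\ge\lambda .
\]

Let $Z$ be a Poisson process on $\R^d$ with intensity measure $\nu m$. Independently for each $z\in Z$, form a set $W_z$ by applying a uniformly random rotation to $W$ and then keeping each vector with probability $\lambda/\Lambda$. For $\xi\in W_z$, call $y=z-3\xi$ a \emph{candidate with parent $z$} if
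\[
 y\in U\qquad\text{and}\qquad|\xi-u(y)|\le\rho .
\]
In that case $|z-\zeta(y)|\le3\rho$. Each rotated vector is uniformly distributed on the sphere. So the substitution $y=z-3\xi$ shows that the expected number of candidates in a Borel set $A\subset U$ is
\[
 \nu\,|W|\,\frac\lambda\Lambda\,\sigma\,m(A)=\lambda\,m(A).
\]
By the two-point Mecke formula, ordered pairs of candidates with different parents have intensity measure $\lambda^2(m\times m)$ on $U\times U$. In particular, the candidates are almost surely distinct.

\emph{Accept} a candidate $y$ with parent $z$ if the ball $B(\zeta(y),3\rho+3\rho^2)$ contains no point of $Z\setminus\{z\}$. This ball has measure $1/\nu$. By the Mecke formula, the expected number of accepted candidates is $\lambda M/e$.

\paragraph{Step 3: edges between accepted candidates.}
First, two candidates $y=z-3\xi$ and $y'=z-3\xi'$ with the same parent are not adjacent. Indeed, put $r=r(y)$ and $r'=r(y')$. Then
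\[
 x(y)=z-(3-r)\xi+r\,(u(y)-\xi),
\]
and similarly for $y'$. We use $|a\xi-a'\xi'|^2=(a-a')^2+aa'|\xi-\xi'|^2$ with $a=3-r\ge2$ and $a'=3-r'\ge2$ to get
\[
 |x(y)-x(y')|\ge2|\xi-\xi'|-2\rho\ge2+2\rho>2 .
\]

Second, accepted candidates $y,y'$ with different parents $z,z'$ do not form a tight edge. Otherwise Lemma~\ref{lem:tight}(b) would give
\[
 |z'-\zeta(y)|\le|z'-\zeta(y')|+24\sqrt\delta\le3\rho+3\rho^2,
\]
and $y$ would not have been accepted.

So every edge between accepted candidates is loose and joins candidates with different parents. By Lemma~\ref{lem:tight}(a), the expected number of such edges is at most $\lambda^2LM$. Deleting one endpoint of each gives
\[
 \frac\alpha M\ge\lambda\Big(\frac1e-\lambda L\Big)
 =\beta^{-d}e^{\delta d/4}\Big(\frac1e-4\sqrt d\,e^{-\delta d/12}\Big).
\]
Since $\delta/4=\eta^4/(2.56\cdot10^6)$, this is at least $\exp(10^{-7}\eta^4d)\,\beta^{-d}$ for large $d$.

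\paragraph{The equivalence.}
If $\tau_d^{1/d}\to2/\sqrt3$, then $f(B^d)^{1/d}\to1/\beta$ by Theorem~\ref{thm:main}. Otherwise, by \eqref{eq:kiss}, there is $\eta\in(0,1]$ such that $\tau_d\ge e^{\eta d}(2/\sqrt3)^d$ for infinitely many $d$. The bound just proved then gives $\limsup f(B^d)^{1/d}>1/\beta$. \qed

\section{Proof of Theorem \ref{thm:F}}

We reduce to congruent balls, as Dall'Ara does in \cite{D}. Lemma~\ref{lem:cyl} lets us work with radii that are only slightly separated.

Let $d$ be large, and let $B_i=B(x_i,R_i)$ be finitely many balls whose union has measure $M$. Partition the union into Borel sets $A_i\subset B_i$. Call $a_i=m(A_i)$ the \emph{mass} of $i$ and $k_i=\lceil d\log R_i\rceil$ its \emph{level}. Thus $e^{k_i-1}<m(B_i)\le e^{k_i}$.

Put $J=\lceil20\log d\rceil$. Some residue class of levels modulo $J$ has total mass $M'\ge M/J$. Discard all indices outside this class. Write $j\prec i$ if $k_j<k_i$ and $B_j\cap B_i\ne\emptyset$, and put $t_i=\sum_{j\prec i}a_j$. We claim that
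\begin{equation}\label{eq:cross}
 \sum_ia_it_ie^{-k_i}=\sum_i\sum_{j\prec i}a_ia_je^{-k_i}\le d^{-3}\beta^dM'.
\end{equation}

If $j\prec i$ and $k_i-k_j>d$, then $A_j\subset B(x_i,R_i+2R_j)\subset B(x_i,2e^{k_i/d})$. These pairs contribute at most $2^dM'$ to \eqref{eq:cross}.

Now fix levels $k>l$ with $J\le k-l\le d$, and let $M_k,M_l$ be their total masses. Put $R_*=\frac12(e^{k/d}+e^{l/d})$. Since $\frac12(1+e^{-t})\le e^{-t/4}$ for $0\le t\le1$, we have
\[
 R_*^d\le e^ke^{-J/4}\le d^{-5}e^k .
\]
For each index $i$ on these two levels and each $y\in A_i\setminus\{x_i\}$, consider the cylinder with centre $y$, axis through $x_i$, radius $\beta R_*$ and length $8R_*$. Suppose $j\prec i$ with $k_i=k$ and $k_j=l$. By Lemma~\ref{lem:cyl}, for almost every $(y,y')\in A_i\times A_j$, one of the two points lies in the cylinder of the other. By \eqref{eq:cyl} and Fubini's theorem,
\[
 \sum_{\substack{j\prec i\\k_i=k,\ k_j=l}}a_ia_je^{-k}
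 \le(M_k+M_l)\cdot4\sqrt d\,(\beta R_*)^de^{-k}\le4d^{-9/2}\beta^d(M_k+M_l).
\]
Each level belongs to at most $2d$ such pairs $(k,l)$. So the sum in \eqref{eq:cross} is at most $(2^d+8d^{-7/2}\beta^d)M'$, which proves \eqref{eq:cross} for large $d$.

By \eqref{eq:cross} and Markov's inequality, the indices with $t_i\le2d^{-3}\beta^de^{k_i}$ have total mass at least $M'/2$. Discard the others, and process the levels in decreasing order as follows.

Let $M_k^*$ be the mass still present on level $k$ when we reach it. Enlarge the balls still present on this level to the common radius $e^{k/d}$. Their union has measure at least $M_k^*$. Hence some $n_k$ of them are pairwise disjoint, where $n_ke^k\ge f(B^d)M_k^*$. Select the corresponding original balls, and delete every ball of lower level that meets one of them. The deleted mass is at most $2d^{-3}\beta^dn_ke^k$.

The selected balls are pairwise disjoint, and their total measure is at least $e^{-1}\sum_kn_ke^k$. Every index present at the start of this process is either deleted or counted in some $M_k^*$. Therefore
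\[
 \frac{M}{2J}\le\frac{M'}2\le\Big(\frac1{f(B^d)}+2d^{-3}\beta^d\Big)\sum_kn_ke^k .
\]
By Theorem~\ref{thm:main}, the factor in parentheses is $O\big(\beta^d/(d^{3/2}\log d)\big)$. Since $J=O(\log d)$, the selected balls have total measure at least $c\,d^{3/2}\beta^{-d}M$. \qed

\section{Proof of Theorem \ref{thm:K}}

We use local sparsity, as Krivelevich, Litsyn and Vardy \cite{KLV} did for sphere packings. The geometric input is a special case of the concentration of distances proved by Arias-de-Reyna, Ball and Villa \cite{ABV}; we include a short proof.

Let $m_K=\vol/\vol(K)$. We claim that
\begin{equation}\label{eq:ABV}
 (m_K\times m_K)\{(y,y')\in3K\times3K:\ y-y'\in4K\}\le2\cdot9^d\,(80/81)^{d/2}.
\end{equation}
The Riesz rearrangement inequality says that $\iint\mathbf 1_{E_1}(y)\mathbf 1_{E_2}(y-y')\mathbf 1_{E_3}(y')\,dy\,dy'$ does not decrease when each set $E_i$ is replaced by the centred Euclidean ball of the same volume. So we may assume $K=B^d$. If $|y'|\le|y|\le3$ and $|y-y'|\le4$, then
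\[
 \big|y'-\tfrac19y\big|^2=\tfrac89|y'|^2+\tfrac19|y'-y|^2-\tfrac8{81}|y|^2
 \le\tfrac{64}{81}|y|^2+\tfrac{16}9\le\tfrac{80}9 .
\]
Thus the pairs with $|y'|\le|y|$ have measure at most $3^d(80/9)^{d/2}$, and \eqref{eq:ABV} follows by symmetry.

Now take finitely many translates $x_i+K$. Partition their union into Borel sets $A_i\subset x_i+K$, and put $a_i=m_K(A_i)$. For a large integer $N$, form a graph with $\lfloor Na_i\rfloor$ vertices labelled $i$ for each $i$. Join distinct vertices with labels $i,j$ if $x_i-x_j\in2K$; this includes the case $i=j$. Independent sets correspond to families of pairwise disjoint translates.

If $x_j-x_i\in2K$, then $A_j\subset x_i+3K$. So all degrees are at most $\Delta=3^dN$. If $x_j-x_l\in2K$, then $A_j-A_l\subset4K$. By \eqref{eq:ABV}, each neighbourhood therefore spans at most
\[
 \tfrac12N^2\cdot2\cdot9^d(80/81)^{d/2}=\Delta^2/t
\]
edges, where $t=(81/80)^{d/2}$. For large $d$ we have $2\le t\le\Delta^2$, and Theorem B gives an independent set of size at least
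\[
 \frac{c\,d}{3^dN}\sum_i\lfloor Na_i\rfloor .
\]
Letting $N\to\infty$ gives $f(K)\ge c\,d\,3^{-d}$. \qed

\end{document}
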